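\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\uq}{u_q(\mathfrak{sl}_2)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{cor}[thm]{Corollary}
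\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Braided tensor categories of Frobenius--Perron dimension $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the non-semisimple braided finite tensor categories over $\BC$ of Frobenius--Perron dimension $p^3$, for $p$ an odd prime. There are exactly $p-1$ of them, namely the representation categories of the small quantum groups $\uq$ at the primitive $p$-th roots of unity. No fiber functor, pivotal structure or non-degeneracy is assumed. In particular, every non-semisimple quasitriangular quasi-Hopf algebra of dimension $p^3$ is twist equivalent to some $\uq$.
\end{abstract}
\maketitle
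\tableofcontents

\section*{Introduction}
This paper determines the non-semisimple braided finite tensor categories of Frobenius--Perron dimension $p^3$, where $p$ is an odd prime. The familiar examples are the categories $\Rep(\uq)$, with $q$ a primitive $p$-th root of unity, and we show that there are no others. Recognition theorems for quantum group categories, such as those of Fr\"ohlich and Kerler \cite{FK} or Kazhdan and Wenzl \cite{KW}, start from the fusion rules. Here we are given only one integer, so the blocks, the Cartan matrix and the dimensions of the simple objects must all be recovered from it.

The closest earlier result is due to Garc\'ia \cite{Ga}. He proved that a ribbon Hopf algebra of dimension $p^3$ is a group algebra or some $\uq$. For quasitriangular Hopf algebras he gave a partial classification, which is complete when $p=3$. Hopf algebras of dimension $p$, $p^2$ and $pq$ were classified in \cite{Z}, \cite{Ng} and \cite{ZLY} respectively, and quasitriangular Hopf algebras of square-free dimension in \cite{BYZ}. These works use the antipode and the group-like elements, which are unavailable without a fiber functor. For general finite tensor categories, semisimplicity was recently proved in prime dimension by Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO26}, and in dimension a product of two distinct primes by Etingof and Nikshych \cite{EN}. The Frobenius--Perron object introduced in \cite{EGNO26}, following work of Gainutdinov and Runkel \cite{GR}, is essential for us, as is Lyubashenko's action of the modular group \cite{Ly}. We do not treat $p=2$, nor categories without a braiding.

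We work over $\BC$. The Frobenius--Perron dimension of an object $X$ is written $d(X)$. In a ribbon category, $\dim X$ and $\Tr$ denote the categorical dimension and trace. The letters $U,W$ stand for simple objects, $P_U$ is the projective cover of $U$, and $[X:U]$ is a composition multiplicity. We use the same symbol for an object and its class in the Grothendieck ring, and a character is a ring homomorphism from that ring to $\BC$. The braiding is $c$, the double braiding is $c^2$, and a balancing $\theta$ satisfies $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)c^2$. Associativity constraints are suppressed.

Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:rot} we use the rotation of high tensor powers to construct a ribbon structure and to control the order of its twist. In Section \ref{sec:Q} we compare the twists with a quadratic Gauss sum. This shows that the Frobenius--Perron object has dimension $p$ and that every block is small. Section \ref{sec:unit} determines the block of the unit object and all of the characters. Section \ref{sec:blocks} treats the other blocks and produces a simple object of dimension $2$. In Section \ref{sec:main} we use this object to prove the following.

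\begin{theorem}
Let $p$ be an odd prime and let $\B$ be a non-semisimple braided finite tensor category with $\FP\B=p^3$. Then $\B$ is braided equivalent to $\Rep(\uq)$ for a unique primitive $p$-th root of unity $q$.
\end{theorem}

Here $\uq$ has dimension $p^3$ and carries its standard $R$-matrix. If $V$ is the two-dimensional simple module, the braiding acts on the highest weight vector of $V\otimes V$ by $q^{1/2}:=q^{(p+1)/2}$.

\section{Preliminaries}\label{sec:pre}
For background on finite tensor categories see \cite{EGNO}. Let $\B$ be a finite tensor category whose dimension $N=\FP\B$ is an odd integer. Then $\B$ is integral \cite[Proposition 2.1]{EGNO26}, so it is the representation category of a quasi-Hopf algebra. The regular object $R=\bigoplus_U P_U^{\oplus d(U)}$ satisfies
\[ d(R)=N,\qquad X\otimes R\cong R^{\oplus d(X)},\qquad R^*\cong R,\qquad [R:U]=d(P_U).\]
The dimension of a tensor subcategory divides $N$, as does the order of a tensor automorphism of the identity functor. A surjective tensor functor between finite tensor categories of equal dimension is an equivalence. Every character $\chi$ takes algebraic integer values, and $|\chi(X)|\leq d(X)$ for all objects $X$. For these facts see \cite[Chapter 6 and Theorem 7.17.6]{EGNO} and \cite[Sections 2 and 4]{EGNO26}.

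A braided finite tensor category is \emph{factorizable} if its M\"uger center is trivial, and \emph{modular} if it is also ribbon. We will use the following reduction, recalled in the proof of \cite[Theorem 5.3]{EGNO26}.

\begin{lem}\label{lem:muger}
Let $\B$ be braided of odd integer dimension $N$. Then its M\"uger center is $\Rep(G)$ for a finite group $G$, and $\B$ is the $G$-equivariantization of a factorizable category of dimension $N/|G|$. If the latter is semisimple, so is $\B$.
\end{lem}

Now let $\B$ be modular. Put $A=\Gr(\B)$ and $\cZ=\End(\mathrm{Id}_\B)$. An element $z\in\cZ$ acts on $U$ by a scalar $z(U)$ which depends only on the block of $U$. Define $\rho(X)\in\cZ$ by letting $\rho(X)_Y$ be the partial trace over $X$ of the double braiding of $X$ and $Y$. Put $\chi_U(x)=\rho(x)(U)$. Thus $\chi_\one=\dim$, and computing $\Tr(c^2)$ in two ways gives
\begin{equation}\label{eq:hopf}
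\chi_U(W)\dim U=\chi_W(U)\dim W.
\end{equation}
Let $\cT\colon\cZ\to\cZ$ be multiplication by $\theta$.

\begin{thm}\label{thm:quoted}
Let $\B$ be an integral modular category of dimension $N$.
\begin{enumerate}
\item The map $\rho\colon A\otimes\BC\to\cZ$ is an injective algebra homomorphism. Hence every character of $A$ is some $\chi_U$.
\item There are linear maps $\phi\colon A\otimes\BC\to\cZ$ and $\cS\colon\cZ\to\cZ$ with
\[\cS\phi=\rho,\qquad z\phi(U)=z(U)\phi(U),\qquad (\cS^2z)_X=(z_{X^*})^*.\]
Moreover $(\cS\cT)^3$ is a power of $\cS^2$ multiplied by a scalar $\lambda\neq0$.
\item There is a self-dual simple projective object $Q$ with $\chi_Q=d$ and $\rho(R)=Ne$, where $e\in\cZ$ is the idempotent of the block $\{Q\}$. If $U$ is any simple projective object, then $\chi_U$ is non-zero on some projective object.
\item The endomorphism algebra of a projective object is symmetric. In particular $[P_U:U]\geq2$ when $U$ is not projective.
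\item Every $\theta(U)$ is a root of unity.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \cite[Corollary 2.12]{GR}. In (2), the operators $\cS,\cT$ and their relations are due to Lyubashenko \cite{Ly}, and $\phi$ is the internal character map. See \cite[Sections 2 and 7]{GR} and \cite{FGR} for the formulation in terms of $\cZ$. Part (3) is proved in \cite[Sections 3 and 4]{EGNO26}. Part (4) follows from the non-degeneracy of the modified trace \cite[Proposition 4.2]{GR}, and (5) is proved in \cite{E}.
\end{proof}

Note that $\cS^2$ is an involution commuting with $\cT$. As stated, the relation in (2) therefore survives the replacement of $\cS$ or $\cT$ by its inverse, so it does not depend on the conventions of these references. The object $Q$ is the \emph{Frobenius--Perron object}. If $\B$ is not semisimple then $\dim$ vanishes on every projective object $P$, since otherwise $\one$ would be a summand of $P\otimes P^*$.

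One kind of block will occur repeatedly.

\begin{lem}\label{lem:block}
Suppose that a block of a modular category has exactly two simple objects $U_0,U_1$, and that all four of its Cartan numbers equal $2$.
\begin{enumerate}
\item The $i$-th term of the minimal projective resolution of $U_0$ is the sum of $i+1$ copies of $P_{U_{i\bmod 2}}$.
\item For each object $M$ and all large $i$, the Yoneda product
\[\Ext^i(U_0,M)\otimes\Ext^2(U_0,U_0)\to\Ext^{i+2}(U_0,M)\]
is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be the basic algebra of the block, with primitive idempotents $e_0,e_1$ and symmetrizing form $t$. Then $e_i\Lambda e_i$ is spanned by $e_i$ and a socle element $z_i$ with $t(z_i)=1$. The planes $e_0\Lambda e_1$ and $e_1\Lambda e_0$ are dual under $t$. For $a$ in the first and $b$ in the second we have $ab=t(ab)z_0$ and $ba=t(ab)z_1$. So $\Lambda$ is unique up to isomorphism, and must be $\bigwedge(\BC^2)\rtimes\BZ/2$. The Koszul resolution gives (1). Part (2) holds because the cohomology of a finite dimensional $\bigwedge(\BC^2)$-module is finitely generated over $\BC[x,y]$.
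\end{proof}

\section{Rotations and ribbon structures}\label{sec:rot}
In a balanced braided category, define the \emph{rotation} of $Y^{\otimes m}$ by
\[E=c_{Y,Y^{\otimes(m-1)}}\circ(\theta_Y\otimes\id).\]
The $m$-th power of the underlying braid is the full twist, so
\begin{equation}\label{eq:rot}
E^m=\theta_{Y^{\otimes m}}.
\end{equation}
Such operators underlie the theory of higher Frobenius--Schur indicators, and the proofs of Cauchy's theorem in \cite{KSZ,NS}. In this section we need only that their field of definition does not depend on $m$.

\begin{lem}\label{lem:rot}
Let $Y$ and $U$ be objects of an integral balanced braided finite tensor category, with $U$ simple. Suppose that $\theta(U)$ is a root of unity whose order is divisible by the prime $\ell$. Then $\dim_\BC\Hom(Y^{\otimes\ell^k},U)$ tends to $0$ in $\BZ_\ell$ as $k\to\infty$.
\end{lem}
\begin{proof}
Realize the category as modules over a quasi-Hopf algebra. This algebra, its $R$-matrix, the central element giving $\theta$, and the modules $Y,U$ are all defined over a finitely generated field $L\subset\BC$. The field $L_0=L\cap\overline\BQ$ is a number field.

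Composition with $E$ is an operator on $\Hom(Y^{\otimes\ell^k},U)$ which is defined over $L$. By \eqref{eq:rot}, each of its eigenvalues $\eta$ is a root of unity of order divisible by $\ell^{k+1}$. Thus $\ell^k$ divides
\[[L_0(\eta):\BQ]=[L(\eta):L]\,[L_0:\BQ].\]
The degree of the characteristic polynomial is a sum of numbers $[L(\eta):L]$, and the claim follows.
\end{proof}

A pivotal structure was obtained in \cite[Theorem C]{EGNO26} under a coprimality hypothesis which fails in our situation. We use the same pivotalization and the same concluding inequality, with Lemma \ref{lem:rot} in place of that hypothesis.

\begin{prop}\label{prop:ribbon}
A factorizable category $\B$ of odd integer dimension $N$ has a ribbon structure.
\end{prop}
\begin{proof}
Since $\B$ is unimodular, the double dual defines an action of $\BZ/2$ on it. Let $\widetilde\B$ be the equivariantization, as in \cite[Section 5]{EGNO26}. It is braided and pivotal, hence balanced, and has dimension $2N$. Its sign object $s$ has $\theta(s)=-1$.

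Every simple object of $\B$ is isomorphic to its double dual, by the Drinfeld isomorphism. So it has exactly two lifts to $\widetilde\B$, and tensoring with $s$ exchanges them. These lifts are all the simple objects of $\widetilde\B$, and their projective covers lift the projective covers in $\B$. Hence $\widetilde A=\Gr(\widetilde\B)\otimes\BZ_2$ is free over the local ring $\BZ_2[s]$, where $s^2=1$, and $\widetilde A/(s-1)=\Gr(\B)\otimes\BZ_2$.

In the last ring $R/N$ is an idempotent generating an ideal of rank one. Let $\varepsilon\in\widetilde A$ be the idempotent lifting it. Then $\varepsilon\widetilde A$ is free of rank one over $\BZ_2[s]$. It therefore has two ring homomorphisms to $\BZ_2$, namely $d$ and a homomorphism $\psi$ with $\psi(s)=-1$.

Let $Y\in\widetilde\B$ be a lift of $R$. Both $Y$ and $Y^*$ are congruent to $\varepsilon$ modulo the topologically nilpotent ideal $(2,s-1)$. Thus $Y^{2^k}\to\varepsilon$, and the powers of $(1-\varepsilon)Y^*$ tend to $0$. As $Y$ is projective, the formula
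\[f_k(X)=\dim_\BC\Hom(Y^{\otimes2^k},X)=\dim_\BC\Hom\bigl(Y,X\otimes(Y^*)^{\otimes(2^k-1)}\bigr)\]
defines a linear map $\widetilde A\to\BZ_2$. Let $f$ be the limit of a convergent subsequence. It vanishes on $(1-\varepsilon)\widetilde A$, so it is a linear combination of $d$ and $\psi$. Lemma \ref{lem:rot} gives $f(s)=0$. Also
\[f_k(\one)+f_k(s)=\dim_\BC\Hom_\B(R^{\otimes2^k},\one)=N^{2^k-1},\]
which tends to $1/N$. Therefore $f=(d+\psi)/2N$.

Now apply $\psi$ to $Y^{2^k}=\sum_Uf_k(U)P_U$ and pass to the limit. The sum $\sum_Ud(U)\psi(P_U)$ is zero, since the terms for $U$ and $sU$ cancel. We obtain
\[\sum_{U,W}[P_U:W]\,\psi(U)\psi(W)=2N=\sum_{U,W}[P_U:W]\,d(U)d(W).\]
The values of $\psi$ are algebraic, so we may regard $\psi$ as a complex character. Since $|\psi(U)|\leq d(U)$, the two sums agree term by term. Thus $\psi(U)=\pm d(U)$, with a sign that is constant on blocks. Since $\psi$ and $d$ are multiplicative, these signs give a $\BZ/2$-grading of $\widetilde\B$ in which $s$ is odd. The even part has dimension $N$ and surjects onto $\B$, so it is equivalent to $\B$. This gives a balancing $\theta$ of $\B$.

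Finally, $\theta'_X=(\theta_{X^*})^*$ is also a balancing. So $\theta'\theta^{-1}$ is a tensor automorphism of the identity. It has odd order, so it has a square root $\xi$ among its powers, and $\theta\xi$ is a ribbon structure.
\end{proof}

\begin{cor}\label{cor:order}
In a modular category of dimension $N$ a power of the odd prime $p$, every $\theta(U)$ has order a power of $p$.
\end{cor}
\begin{proof}
We have $\dim_\BC\Hom(R^{\otimes m},U)=N^{m-1}d(U)$. For a prime $\ell\neq p$, the $\ell$-adic valuation of this number is independent of $m$. Apply Lemma \ref{lem:rot}.
\end{proof}

\section{Properties of the Frobenius--Perron object}\label{sec:Q}
In this section $\B$ is a non-semisimple modular category whose dimension $N$ is a power of the odd prime $p$.

\begin{df}
For $z\in\cZ$ and $x\in A\otimes\BC$ set
\[\av z=\frac1N\sum_Ud(U)d(P_U)z(U),\qquad \kappa(x)=[xQ:Q].\]
\end{df}

The weights in the first sum are positive and add up to $1$.

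\begin{prop}\label{prop:formulas}
The number $\av{\theta^{-1}}\sqrt N/d(Q)$ is a root of unity. For all $x\in A\otimes\BC$ we have $\kappa(x)=\av{\rho(x)}$ and
\begin{equation}\label{eq:twist0}
\av{\theta^{-1}}\sum_U[xQ:U]\,d(U)\theta(U)=d(Q)\theta(Q)\av{\theta^{-1}\rho(x)}.
\end{equation}
\end{prop}
\begin{proof}
Write $\ev(z)=z(Q)$. Since $Q$ is self-dual, $\cS^2e=e$ and $\ev\cS^2=\ev$. By Theorem \ref{thm:quoted} we have $\phi(Q)=be$ for some $b\neq0$, and
\[\ev\phi(x)=b\,[x:Q],\qquad \ev\cS\phi(x)=d(x),\qquad \phi(R)=N\cS e.\]
So $\ev(\cS e)$ equals both $d(Q)/b$ and $b\,d(Q)/N$, whence $b^2=N$. Expanding $\phi(R)$ in the $\phi(U)$ also gives
\[\ev\cS^{\pm1}(z\cdot\cS e)=\av z\qquad(z\in\cZ).\]

Since $\rho$ is multiplicative,
\begin{equation}\label{eq:xQ}
\phi(xQ)=b\,\cS^{-1}(\rho(x)\cdot\cS e).
\end{equation}
Applying $\ev$ yields the formula for $\kappa$.

Next, $\cS\cT\cS^{-1}$ equals $\lambda\cT^{-1}\cS^{-1}\cT^{-1}$ up to a power of $\cS^2$. Applying $\ev\cS\cT$ to \eqref{eq:xQ} therefore yields
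\[\sum_U[xQ:U]\,d(U)\theta(U)=b\lambda\theta(Q)^{-1}\av{\theta^{-1}\rho(x)}.\]
For $x=\one$ this reads $d(Q)\theta(Q)^2=b\lambda\av{\theta^{-1}}$, and \eqref{eq:twist0} follows. Taking determinants in Theorem \ref{thm:quoted}(2) shows that $\lambda$ is a root of unity, which proves the first claim.
\end{proof}

The formula for $\kappa$ plays the part of the class equation in \cite{Z}; compare also \cite[Proposition 3.3]{EN}.

\begin{cor}\label{cor:cong}
For $x\in A$ we have $\dim x\equiv d(x)$ modulo every prime above $p$. Consequently $p$ divides $d(P)$ for every projective object $P$, and $N\geq p^3$.
\end{cor}
\begin{proof}
Fix an embedding $\overline\BQ\subset\overline\BQ_p$ and let $\varepsilon\in A\otimes\BZ_p$ be an idempotent. Then $N\kappa(\varepsilon)$ is the sum of $d(U)d(P_U)$ over those $U$ with $\chi_U(\varepsilon)=1$. This is an integer between $0$ and $N$ lying in $N\BZ_p$, so it is $0$ or $N$. Thus all characters agree on $\varepsilon$, and $\varepsilon$ is $0$ or $1$. It follows that $A\otimes\BZ_p$ is local, which gives the congruence. The remaining claims follow from $\dim P=0$ and $d(Q)^2<N$.
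\end{proof}

Together with Lemma \ref{lem:muger} and Proposition \ref{prop:ribbon}, this has the following consequence.

\begin{cor}\label{cor:reduce}
Every braided finite tensor category of dimension dividing $p^2$ is semisimple. Every non-semisimple one of dimension $p^3$ is factorizable and has a ribbon structure.
\end{cor}

\emph{From now on $N=p^3$.} Let $\Omega\subset\BF_p$ be the set of squares, including $0$. Put $n(0)=1$, and $n(v)=2$ for the other $v\in\Omega$. For a primitive $p$-th root of unity $\zeta$, the quadratic Gauss sum is
\[g=\sum_{v\in\Omega}n(v)\zeta^v=\sum_{w\in\BF_p}\Bigl(\frac wp\Bigr)\zeta^w.\]
It satisfies $g\bar g=p$ and $g^2=\pm p$. The $\zeta^v$ with $v\in\Omega$ form part of a $\BZ$-basis of $\BZ[\zeta]$.

\begin{thm}\label{thm:gauss}
We have $d(Q)=p$. For a suitable $\zeta$ and a root of unity $\xi$, every $\theta(U)$ has the form $\xi\zeta^v$ with $v\in\Omega$, and
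\[\sum_{\theta(U)=\xi\zeta^v}d(U)d(P_U)=n(v)p^2.\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:formulas} and complex conjugation, $N\av\theta=\xi\,p\,d(Q)g$ for a root of unity $\xi$. By Corollary \ref{cor:order}, one of $\pm\xi$ has $p$-power order. Replacing $\zeta$ by a non-square power changes the sign of $g$, so we may suppose that $\xi$ has $p$-power order.

For a root of unity $\eta$ of $p$-power order, set
\[m(\eta)=\sum_{\theta(U)=\eta}d(U)d(P_U)-p\,d(Q)\,\bigl|\{x\in\BF_p:\xi\zeta^{x^2}=\eta\}\bigr|.\]
Then $\sum_\eta m(\eta)\eta=0$, so $m$ is constant on the cosets of $\langle\zeta\rangle$. Each coset contains an element not of the form $\xi\zeta^{x^2}$, and hence $m\geq0$. But
\[\sum_\eta m(\eta)=p^3-p^2d(Q),\]
and $p$ divides $d(Q)$. So $d(Q)=p$ and $m=0$.
\end{proof}

Since $\theta(\one)=1$, the number $\xi$ is a $p$-th root of unity. For a block $B$, let $\chi_B$ and $\xi\zeta^{v(B)}$ be the character and the twist shared by its simple objects. Write $v_0$ for $v(\{Q\})$. Define
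\[a_U=\frac{d(P_U)}p,\qquad t_B=\sum_{U\in B}a_UU,\qquad \mu(B)=\frac{d(t_B)}p.\]
We call $\mu(B)$ the \emph{weight} of $B$. The class $p\,t_B$ is that of the component of $R$ in $B$, so $\dim t_B=0$. By Corollary \ref{cor:cong} the weight is a positive integer, and Theorem \ref{thm:gauss} says that
\begin{equation}\label{eq:weights}
\sum_{v(B)=v}\mu(B)=n(v)\qquad(v\in\Omega).
\end{equation}
Finally, put
\[\gamma_x(v)=\frac1p\sum_{\theta(U)=\xi\zeta^v}[xQ:U]\,d(U).\]
Then $\sum_v\gamma_x(v)=d(x)$. For an object $X$ each $\gamma_X(v)$ is a non-negative integer, because $X\otimes Q$ is projective. In this notation Proposition \ref{prop:formulas} becomes
\begin{align}
p\,\kappa(x)&=\sum_B\mu(B)\chi_B(x),\label{eq:kappa}\\
\bar g\sum_{v\in\Omega}\gamma_x(v)\zeta^v&=\sum_B\mu(B)\chi_B(x)\zeta^{v_0-v(B)}.\label{eq:twist}
\end{align}

\section{The block of the unit object}\label{sec:unit}
Let $B_0$ be the block of $\one$. We first show that it has weight $2$. Equation \eqref{eq:twist} then carries this information to all of the other blocks.

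\begin{lem}\label{lem:rational}
If $U\in B_0$ is simple, then $\dim U\in\BZ$.
\end{lem}
\begin{proof}
Let $z\in\cZ$ and let $Y$ be an object. The partial trace of $z_{X\otimes Y}$ over $Y$ is natural in $X$, so it acts by the same scalar on $U$ and on $\one$. Hence $\Tr(z_{U\otimes Y})=\dim U\cdot\Tr(z_Y)$. Take $z$ to be a block idempotent and iterate. We find that the component of $U^{\otimes r}$ in a block $B$ has categorical dimension $(\dim U)^r$ if $B=B_0$, and $0$ otherwise.

Let $r\neq p$ be a prime and let $E$ be the rotation of $U^{\otimes r}$. Its braid closes to an unknot and $\theta(U)=1$, so $\Tr(E)=\dim U$. On the other hand, $\Tr(E)$ is the sum of the eigenvalues of $E$, each weighted by the categorical dimension of its generalized eigenobject. By \eqref{eq:rot}, the eigenvalues in one block differ by $r$-th roots of unity, and those in $B_0$ are $r$-th roots of unity. Therefore
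\[\dim U\equiv(\dim U)^r\]
modulo every prime above $r$. So the minimal polynomial of $\dim U$ splits into linear factors modulo every $r\neq p$. By the Chebotarev density theorem it is linear.
\end{proof}

\begin{lem}\label{lem:weight}
For $x$ in the span of the simple objects of $B_0$, put $k(x)=(d(x)-\dim x)/p$. Then $\mu(B_0)=2$. Exactly one simple object $U\in B_0$ has $k(U)\neq0$, and for it $k(U)=1$ and $a_U=2$.
\end{lem}
\begin{proof}
Each $k(U)$ is a non-negative integer, by Lemma \ref{lem:rational} and Corollary \ref{cor:cong}. Theorem \ref{thm:quoted}(4) gives $a_U=k(P_U)\geq2k(U)$. Since
\[\sum_{U\in B_0}a_Uk(U)=k(t_{B_0})=\mu(B_0)\in\{1,2\},\]
the claims follow.
\end{proof}

\begin{thm}\label{thm:orbit}
For every block $B\neq\{Q\}$, the character $\chi_B$ is a Galois conjugate of $\dim$.
\end{thm}
\begin{proof}
Let $L$ be the space of functions $\nu\colon\Omega\to\BQ$ such that $g\sum_v\nu(v)\zeta^{v_0-v}$ is a rational combination of the $\zeta^v$ with $v\in\Omega$. We claim that $L$ has dimension at most $2$.

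Expanding $g$, we see that $\nu\in L$ exactly when the function
\[w\mapsto\sum_{v\in\Omega}\nu(v)\Bigl(\frac{w-v_0+v}p\Bigr)\]
is constant on the non-squares of $\BF_p$. Put $h=(p-1)/2$. If $\nu\in L$ is integer valued, the polynomial
\[\sum_{v\in\Omega}\nu(v)(w-v_0+v)^h\in\BF_p[w]\]
has degree at most $h$ and is constant on the $h$ roots of $w^h+1$. So it lies in the span of $1$ and $w^h+1$. The $h+1$ polynomials $(w-v_0+v)^h$ are linearly independent, by Vandermonde's determinant. Hence the saturated lattice $L\cap\BZ^\Omega$ has rank at most $2$, as claimed.

Let $O$ be the Galois orbit of $\dim$. Choose $x\in A\otimes\BQ$ on which the characters in $O$ take the value $1$ and all others vanish. Put
\[\nu(v)=\sum_{v(B)=v,\ \chi_B\in O}\mu(B).\]
Apply \eqref{eq:twist} to $x$, to $\one$ and to $R/N$. This shows that $L$ contains $\nu$, $n$ and the indicator function $\delta$ of $v_0$. So $\nu=\alpha n+\beta\delta$ for some rational $\alpha,\beta$. By \eqref{eq:twist} again, $\gamma_x=\alpha\gamma_\one+\beta\gamma_{R/N}$, and summing over $\Omega$ gives $\alpha+\beta=d(x)=0$.

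By Lemma \ref{lem:weight} and \eqref{eq:weights}, we have $v(B_0)\neq v_0$ and $\nu(v(B_0))=n(v(B_0))=2$. So $\alpha=1$ and $\nu=n-\delta$. In view of \eqref{eq:weights}, this is the assertion.
\end{proof}

Let $K$ be the field generated by the values of $\dim$, and let $\tau\colon K\to\BQ$ be the field trace divided by $[K:\BQ]$.

\begin{cor}\label{cor:blocks}
The following statements hold.
\begin{enumerate}
\item The only simple projective object is $Q$, and the only invertible object is $\one$.
\item Every block $B\neq\{Q\}$ has weight $2$ and contains exactly one simple object $X_B$ with $\kappa(X_B)\neq0$. We have $\kappa(X_B)=1$, $a_{X_B}=2$, and $[P_U:X_B]=a_U$ for all $U\in B$.
\item We have $v_0=0$, and $B\mapsto v(B)$ is a bijection from the blocks to $\Omega$. Each block is closed under duality.
\item We have $K\subseteq\BQ(\zeta)$, and for $x\in A$
\begin{equation}\label{eq:trace}
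p\,\kappa(x)=d(x)+(p-1)\tau(\dim x).
\end{equation}
\item The block $B_0$ has two simple objects, and its Cartan numbers all equal $2$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:orbit}, every character other than $d$ vanishes on the projective objects. With Theorem \ref{thm:quoted}(3) this gives the first half of (1). The double braiding with an invertible object is a tensor automorphism $\eta$ of the identity. The character $U\mapsto\eta(U)d(U)$ is non-zero on $Q$, so $\eta=1$. Hence the invertible object lies in the M\"uger center and is $\one$.

By \eqref{eq:kappa}, $\kappa(P)=d(P)/p$ for every projective $P$. So for $U\in B\neq\{Q\}$,
\[a_U=\kappa(P_U)\geq2\kappa(U),\qquad\sum_{U\in B}a_U\kappa(U)=\kappa(t_B)=\mu(B)\in\{1,2\}.\]
The $\kappa(U)$ are non-negative integers, and (2) follows. Part (3) now follows from \eqref{eq:weights} and $\theta(U^*)=\theta(U)$.

The left side of \eqref{eq:twist} lies in $\BQ(\zeta)$ for all $x\in A$. On the right side, distinct characters have distinct non-zero coefficients in $\BQ(\zeta)$, by (3). By the independence of characters, each of them is fixed by $\Gal(\overline\BQ/\BQ(\zeta))$. Similarly, conjugate characters have equal coefficients in \eqref{eq:kappa}. The coefficients of the conjugates of $\dim$ add up to $p-1$, and (4) follows.

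Clearly $X_{B_0}=\one$. If $U\in B_0$ has $k(U)=0$, then $\kappa(U)=d(U)$ by \eqref{eq:trace}, so $U=\one$. By Lemma \ref{lem:weight}, the only other simple object of $B_0$ is the object $W$ with $k(W)=1$. For either simple object $U$ of $B_0$ we get $[P_U:\one]=a_U=2$ and $[P_U:W]=k(P_U)=2$.
\end{proof}

\section{The remaining blocks}\label{sec:blocks}
In this section $B$ and $B'$ range over the $(p-1)/2$ blocks other than $\{Q\}$. Put $d_B=d(X_B)$ and $D_B=\dim X_B$. Write $\chi_B=\sigma_B\circ\dim$ with $\sigma_B\in\Gal(K/\BQ)$. Every element of this group is some $\sigma_B$, by Theorem \ref{thm:quoted}(1).

\begin{lem}\label{lem:nolocal}
We have $d_B<p$ and $D_B\neq0$.
\end{lem}
\begin{proof}
By Corollary \ref{cor:cong} it suffices to prove the first claim. Suppose that $d_B\geq p$. Since $d(t_B)=2p$ and $a_{X_B}=2$, the object $X=X_B$ is the only simple object of $B$, and $P_X$ has length $2$. Thus $X$ is self-dual and $\Ext^*(X,X)=\BC[u]$, where $u$ is the class of $0\to X\to P_X\to X\to0$.

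The spaces $H^i=\Ext^i(\one,X\otimes X)\cong\Ext^i(X,X)$ are one-dimensional, so $c_{X,X}$ acts on $H^i$ by a scalar $\lambda_i\neq0$. Both $u\otimes\id$ and $\id\otimes u$ are classes of extensions with projective middle term. Hence they induce isomorphisms $H^i\to H^{i+1}$ for $i\geq1$. These two classes anticommute, as they have odd degree, and conjugation by $c_{X,X}$ exchanges them. So their product anticommutes with $c_{X,X}$, and $\lambda_{i+2}=-\lambda_i$ for $i\geq1$.

However, Lemma \ref{lem:block}(2) applies to $B_0$. For large $i$ it provides an element of $\Ext^2(\one,\one)$ inducing an isomorphism $H^i\to H^{i+2}$. This map commutes with $c_{X,X}$, so $\lambda_{i+2}=\lambda_i$, a contradiction.
\end{proof}

Equation \eqref{eq:hopf} can now be written as
\begin{equation}\label{eq:sym}
\sigma_{B'}(\dim U)=\frac{\sigma_B(D_{B'})}{D_{B'}}\,\dim U\qquad(U\in B).
\end{equation}

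\begin{lem}\label{lem:field}
For $U\in B$ the ratio $\dim U/D_B$ is rational. The map $B\mapsto\sigma_B$ is a bijection, so $K=\BQ(\zeta+\zeta^{-1})$. Every $d_B$ is odd.
\end{lem}
\begin{proof}
By \eqref{eq:sym} the ratio is fixed by every $\sigma_{B'}$. If $\sigma_B=1$, then \eqref{eq:sym} shows that $D_B$ is itself rational, hence an integer. Equation \eqref{eq:trace} then reads $p=d_B+(p-1)D_B$. As $0<d_B<p$, this forces $d_B=1$, so $B=B_0$.

Conjugate characters have equal coefficients in \eqref{eq:kappa}, so the fibers of $B\mapsto\sigma_B$ have equal size. The map is therefore bijective, and $[K:\BQ]=(p-1)/2$. Now \eqref{eq:trace} gives $d_B=p-2\Tr_{K/\BQ}(D_B)$, which is odd.
\end{proof}

\begin{prop}\label{prop:two}
Each block $B$ has exactly one simple object $X_B'$ besides $X_B$. It satisfies $d(X_B')=p-d_B$ and $\dim X'_B=-D_B$. All Cartan numbers of $B$ equal $2$.
\end{prop}
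\begin{proof}
Reduce \eqref{eq:twist} modulo $2\BZ[\zeta]$. Since $\bar g\equiv1$, we get $\sum_v\gamma_x(v)\zeta^v\equiv d(x)$ for $x\in A$. So $\gamma_x(v)$ is even whenever $v\neq0$. Note also that $\gamma_x(0)=\kappa(x)$, and that $\gamma_Q=n$ by \eqref{eq:twist}.

Let $U\in B$ be different from $X_B$, and write $\dim U=-l_UD_B$ with $l_U\in\BQ$. Since $\kappa(U)=0$ and $\kappa(X_B)=1$, equation \eqref{eq:trace} gives $d(U)=l_U(p-d_B)$. Thus $l_U>0$, and every character takes the same value on $U$ and on $l_U(Q-X_B)$. By \eqref{eq:twist},
\[\gamma_U=l_U(n-\gamma_{X_B}).\]
Choose $v$ with $\gamma_U(v)>0$. Then $v\neq0$, so $\gamma_{X_B}(v)$ is an even non-negative integer less than $2$. It follows that $\gamma_U(v)=2l_U$. This number is even, so $l_U$ is an integer.

The equations $\dim t_B=0$ and $\dim P_U=0$ now give
\[\sum_{W\neq X_B}a_Wl_W=2,\qquad a_U=\sum_{W\neq X_B}[P_U:W]\,l_W\geq2l_U,\]
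with $W$ running through $B$. So $U$ is unique, with $l_U=1$ and $a_U=2$. Both indecomposable projectives of $B$ contain $X_B$ twice, by Corollary \ref{cor:blocks}(2). Their categorical dimensions vanish, so they also contain $U$ twice.
\end{proof}

The last step adapts the usual Galois argument for $S$-matrices \cite{CG}. The orthogonality that it requires comes from the growth of the $\Ext$ groups.

\begin{thm}\label{thm:dims}
The category $\B$ has exactly $p$ simple objects, with Frobenius--Perron dimensions $1,2,\dots,p$. The numbers $D_B$ form a basis of $K$ over $\BQ$.
\end{thm}
\begin{proof}
Put $\omega(x)=[x:\one]-[x:X'_{B_0}]$. Apply $\Hom(-,M)$ to the minimal projective resolution of $\one$ and truncate it in degree $m$. Lemma \ref{lem:block}(1) gives
\[\sum_{i=0}^m(-1)^i\dim_\BC\Ext^i(\one,M)=\frac{m^2}4\,\omega(M)+O(m).\]
Each $X_B$ is self-dual, since $d_B\neq p-d_B$. For $M=X_B\otimes X_{B'}$, the groups on the left are therefore $\Ext^i(X_B,X_{B'})$. They have dimension $i+1$ when $B=B'$ and $i$ is even, and they vanish otherwise. Hence $\omega(X_BX_{B'})=\delta_{B,B'}$.

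The kernel of $\dim\colon A\otimes\BQ\to K$ has dimension $(p+1)/2$, so it is spanned by $Q$ and the $X_B+X'_B$. Thus the $D_B$ form a basis of $K$. Also $\omega$ vanishes on this kernel, so $\omega(x)=\Tr_{K/\BQ}(\beta\dim x)$ for some $\beta\in K^\times$. The $D_B$ are orthonormal for the corresponding bilinear form on $K$. Equivalently,
\[\sum_B\sigma(D_B)\sigma'(D_B)=\frac{\delta_{\sigma,\sigma'}}{\sigma(\beta)}\qquad(\sigma,\sigma'\in\Gal(K/\BQ)).\]

The matrix with entries $D_B\sigma_B(D_{B'})$ is symmetric, by \eqref{eq:sym}. Its square is therefore diagonal, with entries $D_B^2/\sigma_B(\beta)$. The matrix commutes with its square and has no zero entries, so the square is scalar. Comparing with $B_0$, we find that
\[D_B^2=\sigma_B(\beta)/\beta.\]

So $\sigma_B\mapsto D_B^2$ is a $1$-cocycle. Reducing it modulo $1-\zeta$ shows that $\sigma_B\mapsto d_B^2$ is a homomorphism to $\BF_p^\times$. If $\sigma_B$ lies in the kernel, then the odd number $d_B<p$ equals $1$, and so $B=B_0$. Hence the $(p-1)/2$ numbers $d_B$ are distinct, and they must be $1,3,\dots,p-2$. Proposition \ref{prop:two} and Theorem \ref{thm:gauss} give the other dimensions.
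\end{proof}

\section{Main result}\label{sec:main}
Let $V$ be the simple object with $d(V)=2$. It is self-dual, and it equals $X'_B$ for the block with $d_B=p-2$. If $p=3$ then $\dim V=-1$. If $p>3$ then $\dim V$ is real and irrational, because the basis in Theorem \ref{thm:dims} contains $D_{B_0}=1$.

Fix morphisms $\cap\colon V\otimes V\to\one$ and $\cup\colon\one\to V\otimes V$ making $V$ its own dual. The scalar $\cap\circ\cup$ is then $\pm\dim V$.

\begin{lem}\label{lem:V}
The object $V$ generates $\B$ as a tensor category. There is a scalar $\alpha$ such that $q=\alpha^2$ is a primitive $p$-th root of unity and
\[c_{V,V}=\alpha\id+\alpha^{-1}(\cup\circ\cap),\qquad\cap\circ\cup=-q-q^{-1}.\]
\end{lem}
\begin{proof}
A fusion category of integer dimension is pseudo-unitary \cite[Proposition 8.24]{ENO}. As $|\dim V|\neq2$, the subcategory generated by $V$ is not semisimple. By Corollary \ref{cor:reduce} it is all of $\B$.

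Since $\dim V\neq0$, we can write $V\otimes V=\one\oplus M$ with $d(M)=3$. We claim that $M$ is simple. If not, then $V^2$ equals $2+V$ or $4$ in $A$. Either equation makes $\dim V$ rational, so $p=3$. In that case $V\otimes Q$ is projective and has no non-zero morphism to $Q$ or to $\one$. It must therefore map onto $V$. But then $Q$ occurs in $V\otimes V$, so $M=Q$ is simple after all.

Thus $c_{V,V}=\alpha\id+\alpha'(\cup\circ\cap)$ for some scalars $\alpha,\alpha'$. Naturality of the braiding gives
\[(\cap\otimes\id)(\id\otimes c_{V,V})(c_{V,V}\otimes\id)=\id\otimes\cap.\]
The morphisms $\cap\otimes\id$ and $\id\otimes\cap$ are linearly independent. Expanding, we obtain $\alpha\alpha'=1$ and $\cap\circ\cup=-\alpha^2-\alpha^{-2}$. Finally, $\alpha^2=\theta(M)\theta(V)^{-2}$ is a $p$-th root of unity, and it is not $1$ since $\dim V\neq\pm2$.
\end{proof}

For this $q$, let $\C$ be the category of finite dimensional type $1$ modules over Lusztig's quantum group $U_q(\mathfrak{sl}_2)$ \cite{Lu}. We need three known facts about it.
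\begin{enumerate}
\item[(a)] The tilting modules form the additive Karoubi envelope of the Temperley--Lieb category with loop value $-q-q^{-1}$; see \cite{O}. The two choices $\alpha=\pm q^{1/2}$ in Lemma \ref{lem:V} correspond to two braidings $c^\pm$ of $\C$. They differ by a sign on pairs of vectors of odd weight.
\item[(b)] The category $\C$ has enough projectives, and they are tilting. The Steinberg module $\mathrm{St}$, of dimension $p$, is projective \cite{APW,O}.
\item[(c)] The quantum Frobenius gives a braided embedding $\Fr$ of $\Rep(SL_2)$ into the M\"uger center of $(\C,c^+)$. Let $\mathcal O$ be the image of the algebra of functions on $SL_2$. The braided tensor category of finitely generated $\mathcal O$-modules in $\operatorname{Ind}\C$ is equivalent to $\Rep(\uq)$, and the free module functor corresponds to restriction \cite{AG,DEN}.
\end{enumerate}

\begin{thm}\label{thm:main}
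Let $p$ be an odd prime. Every non-semisimple braided finite tensor category $\B$ of dimension $p^3$ is braided equivalent to $\Rep(\uq)$ for a unique primitive $p$-th root of unity $q$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:reduce} we may take $\B$ to be modular, so the preceding results apply. Lemma \ref{lem:V} and (a) give a linear monoidal functor $F$ from the tilting modules to $\B$, sending the two-dimensional module to $V$. It is braided for one of $c^\pm$. The class of a tilting module is a polynomial in the class of the two-dimensional module, so $d(F(T))=\dim_\BC T$. In particular $F(\mathrm{St})\neq0$.

We extend $F$ to $\C$ by the splitting argument used for abelian envelopes in \cite{BEO,Co}. For $M\in\C$ choose a projective resolution $P_\bullet\to M$ and put $\overline F(M)=H_0(F(P_\bullet))$. After tensoring with $\mathrm{St}$, the augmented resolution is a split exact complex of projectives, and $F$ preserves the splitting. Since tensoring with $F(\mathrm{St})$ reflects exactness, $F(P_\bullet)$ is exact in positive degrees. For the same reason $\overline F(M)=F(M)$ when $M$ is tilting.

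Hence $\overline F$ is an exact extension of $F$. The bifunctors $\overline F(-\otimes-)$ and $\overline F(-)\otimes\overline F(-)$ are exact in each variable, so the monoidal structure extends uniquely from the projectives. Thus $\overline F\colon\C\to\B$ is a braided tensor functor, and again $d(\overline F(M))=\dim_\BC M$.

The objects in the image of $\overline F\Fr$ centralize $V$, and hence all of $\B$. So they are sums of copies of $\one$. In particular the braiding of $\overline F\Fr(\BC^2)$ with itself is the flip, whose fixed space has dimension $3$. For $c^-$ the fixed subobject of $\Fr(\BC^2)^{\otimes2}$ has dimension $1$, because the weights $\pm p$ are odd. So the braiding in question is $c^+$.

Therefore $\overline F\Fr$ is a symmetric fiber functor on $\Rep(SL_2)$, and so it is isomorphic to the forgetful functor. Evaluation at the identity of $SL_2$ then gives an algebra map $\overline F(\mathcal O)\to\one$. By (c), the formula
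\[M\mapsto\overline F(M)\otimes_{\overline F(\mathcal O)}\one\]
defines a right exact braided monoidal functor $\Rep(\uq)\to\B$. It commutes with duality, so it is exact. Its image contains $V$, so it is surjective. Both categories have dimension $p^3$, and hence it is an equivalence.

Finally, $q$ is determined by $\B$. It is the eigenvalue of $c^2$ on the summand of dimension $3$ in $V\otimes V$.
\end{proof}

Finite dimensional quasi-Hopf algebras with equivalent tensor categories of representations are twist equivalent. Also, a ribbon structure on $\Rep(H)$ is a ribbon element of $H$, so that \cite{Ga} applies when $H$ is a Hopf algebra. This gives the following.

\begin{cor}
Let $H$ be a non-semisimple quasitriangular quasi-Hopf algebra of dimension $p^3$, with $p$ an odd prime. Then $H$ is twist equivalent to $\uq$ for some primitive $p$-th root of unity $q$. If $H$ is a Hopf algebra, then it is isomorphic to such a $\uq$.
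\end{cor}

\begin{example}
Both hypotheses of Theorem \ref{thm:main} are needed. The tensor product of a Taft algebra of dimension $p^2$ with $\BC[\BZ/p]$ is non-semisimple of dimension $p^3$, and all of its simple modules are one-dimensional. For $p=2$, the representations of $\bigwedge(\BC^2)\rtimes\BZ/2$ form a non-semisimple symmetric category of dimension $8$.
\end{example}

\end{document}
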